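\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\newcommand{\Sw}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the size of the difference in Wilf's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a numerical semigroup have minimal generators $a_1<\cdots<a_d$, Frobenius number $F$ and genus $g$. Wilf's conjecture states that $\Delta=d(F+1-g)-(F+1)$ is non-negative, and Svoray has shown that $\Delta>0$ for all but finitely many semigroups with $2<d<a_1$. We prove that, again with finitely many exceptions, these semigroups satisfy $\Delta\ge\gamma(a_1+F+1-g)$ for an absolute constant $\gamma>0$. We also find the order of magnitude of the least value of $\Delta$. It is $a_1^{3/2}$ when $\lceil a_1/d\rceil\ge3$ is fixed, and $\sqrt{a_1F}+F/a_1$ when $F\ge a_1\log^2a_1$.
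\end{abstract}

\maketitle

\section*{Introduction}

If $a_1<\cdots<a_d$ are coprime positive integers, then their linear combinations with coefficients in $\mathbb N$ form a numerical semigroup $\Sw$, which misses only finitely many natural numbers. The largest missing number $F$ is the Frobenius number of $\Sw$, and the number $g$ of missing ones is its genus. We refer to \cite{RamirezAlfonsin} for the many contexts in which they occur. We always take the $a_i$ to be the minimal generators.

In 1978 Wilf \cite{Wilf} asked whether
\begin{equation}\label{Wilf}
\Delta:=d(F+1-g)-(F+1)\ \ge\ 0 .
\end{equation}
This is true if $d=2$ or $d=a_1$, and in both cases equality occurs infinitely often. It is also known for $d\le3$ \cite{FGH}, for $F<3a_1$ \cite{EliahouMacaulay}, and for $\rho=\lceil a_1/d\rceil\le3$ \cite{Sammartano,EliahouGraph}. Moscariello and Sammartano \cite{MS} proved that $\Delta>0$ when $\rho\ge3$ is fixed and $a_1$ is large and has no prime factor less than $\rho$; see \cite{CMM} for refinements. The closest result to ours is due to Svoray \cite{Svoray}. He proved that $\Delta>0$ for all semigroups with $2<d<a_1$ outside an effectively bounded finite set. For fixed $d\ge3$ and large $a_1$ he also bounded $\Delta/(F+1-g)$ below by a quantity of order $d^{-2}$.

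In this work we study how large $\Delta$ must be. Our main result is the following.

\begin{theorem}\label{Main}
There are positive constants $\gamma,\gamma_2,\gamma_3,\ldots$ and a finite set of numerical semigroups outside which every semigroup with $2<d<a_1$ satisfies:
\begin{enumerate}[\rm(a)]
\item $\Delta\ge\gamma\,(a_1+F+1-g)$;
\item $\Delta\ge\gamma\min\big\{\sqrt{a_1F},\,F/\log a_1\big\}$;
\item $\Delta\ge\gamma_k\,d\,a_1^{1-1/k}$ for every integer $k\ge2$ such that $a_1\ge2d^{k-1}$.
\end{enumerate}
\end{theorem}

Part (a) says that Wilf's bound for the number of generators improves uniformly to
$$
d\ \ge\ \frac{F+1+\gamma a_1}{F+1-g}+\gamma .
$$
In the setting of \cite{MS}, part (c) with $k=2$ replaces $\Delta>0$ by $\Delta\ge\gamma_2a_1^{3/2}/\rho$, with no arithmetic hypothesis and with a threshold for $a_1$ that does not depend on $\rho$.

Up to the constants, both terms in (a) are optimal, and so is (c) for $d$ between $a_1^{1/k}$ and $a_1^{1/(k-1)}$. For $F\ge a_1\log^2a_1$, parts (a) and (b) bound $\Delta$ below by a constant times $\sqrt{a_1F}+F/a_1$, and this is optimal in the whole range. We do not settle Wilf's conjecture itself. Our proof does not depend on \cite{Svoray}, but it uses compactness and gives no bound for the exceptional set.

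The first section expresses $\Delta/a_1$ through a boundary term $\Sigma$ and a rounding error. In the second section we bound $\Sigma$ from below and show that the rounding error cannot cancel it, which proves Theorem \ref{Main}. We end with the extremal examples and two questions.

\section{Preliminaries}

From now on $2<d<a_1$. Indices of generators range over $\{2,\ldots,d\}$, and we put
$$
m=a_1,\qquad p=d-1,\qquad n=F+1-g,\qquad q=\frac{F+1}{m},\qquad \alpha_j=\frac{a_j}{m}>1 .
$$
The Ap\'ery set consists of the least elements of $\Sw$ in the $m$ residue classes modulo $m$; its maximum is $F+m$. Following Zhai \cite{Zhai}, we write each of its elements as $\sum x_ja_j$ with $x\in\mathbb N^p$ lexicographically least, and we let $D$ be the set of these $m$ vectors. The set $D$ is a down-set: if $x\in D$ and $0\le x'\le x$ then $x'\in D$. We call two vectors congruent if they give the same residue modulo $m$. Thus distinct points of $D$ are never congruent. The degree of $x$ is $|x|=\sum x_j$, and $e_j$ denotes a unit vector.

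For $x\in D$ let
$$
y(x)=\sum_j\alpha_jx_j-q<1,\qquad h(x)=-\lfloor y(x)\rfloor,\qquad u(x)=y(x)+h(x).
$$
The symbols $\E$ and $\Pb$ refer to a uniformly random point of $D$. The variable $u$ is uniform on $\{0,\frac1m,\ldots,\frac{m-1}m\}$, with mean $\bar u\ge\frac38$. The number $h(x)$ counts the elements of $\Sw\cap[0,F]$ in the class of $x$, so $\bar h:=\E h=n/m$. We set
$$
B=\{x\in D: h(x)\ge1\},\qquad U=D\setminus B,\qquad \xi=\frac{|B|}m,\qquad K=p\xi,\qquad A=\frac n{|B|}\ge1 .
$$
Note that $\bar h=A\xi$ and that the points of $U$ are maximal in $D$.

Let $t_jx$ be the last point of $D$ on the line through $x$ in direction $e_j$, and define
$$
\sigma_j=\E\,h(t_jx)\le\bar h,\qquad\qquad \Sigma=\sum_j\sigma_j .
$$
A pair $(b,j)$ with $b\in B$ is \emph{blocked} if $b+e_j\notin D$. For each $j$, the sum of $h(b)$ over the blocked pairs $(b,j)$ is at most $m\sigma_j$.

For $\alpha\ge1$ and $0\le u<1$ we put
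$$
f_\alpha(u)=\frac{\lceil\alpha-u\rceil}{\alpha},\qquad\qquad
\chi(\alpha,u)=\alpha-\lceil\alpha-u\rceil=\{\alpha\}-1_{u<\{\alpha\}} .
$$
The function $f_\alpha$ is non-increasing and has integral $1$. If $m\alpha\in\mathbb Z$, then $\E f_\alpha(u)=1$ and $\E\chi(\alpha,u)=0$. With $l=\lceil\alpha-u\rceil$ we have $\max\{1,l-1+u\}\le\alpha\le l+u$, and hence
\begin{equation}\label{fbounds}
\frac1{1+u}\le f_\alpha(u)\le\frac2{1+u}\le2-u .
\end{equation}

Summation along lines goes back to \cite{Zhai}. The following identities are equivalent to those of \cite[Lemma 2.6]{Svoray}.

\begin{lemma}\label{Identities}
For every function $\varphi$ on $D$ and every $j$ we have
\begin{equation}\label{line}
\E\varphi(t_jx)-\E\varphi(x)=\E\big[x_j(\varphi(x)-\varphi(x-e_j))\big].
\end{equation}
Let $G_j=\E[x_j\chi(\alpha_j,u)]$ and $G=\sum_jG_j$. Then:
\begin{enumerate}[\rm(a)]
\item $\bar h=\sigma_j+\E[x_j\lceil\alpha_j-u\rceil]$, and in particular $\E[\alpha_jx_j]\le2\bar h$;
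\item $\Delta/m=d\bar h-q=\bar u+\Sigma-G$, and $|G_j|\le\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{line} is summation by parts on each line. Taking $\varphi=h$ gives (a), and summing (a) over $j$ gives the formula in (b). Taking $\varphi=u$ gives $G_j=\E[u(t_jx)-u(x)]$, and $t_jx=x$ outside $B$.
\end{proof}

\begin{lemma}\label{Counting}
The following properties hold:
\begin{enumerate}[\rm(a)]
\item $\sum_{x\in U}x_j\le|B|$ for every $j$;
\item $\frac12\le K\le\Sigma+\E|\supp x|$, and $|\supp x|\le\log_2m$ on $D$;
\item the number $N_k$ of points of degree at least $k\ge1$ satisfies $N_k^{k-1}\le|B|^k$;
\item $2\alpha_2<q+1$ and $h(e_2)\ge q/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points $x-re_j$ with $x\in U$ and $1\le r\le x_j$ are distinct and lie in $B$.

(b) Of the $Km$ pairs $(b,j)$, exactly $\sum_x|\supp x|\ge m-1$ are not blocked. Moreover, at least $2^{|\supp x|}$ points of $D$ lie below $x$.

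(c) Encode such a point by the $k$-tuple consisting of its $k-1$ smallest summands and of the remaining vector. The tuple obtained by omitting one entry is determined by its sum, which lies in $B$. The Loomis--Whitney inequality \cite{LW} says that $N_k^{k-1}$ is at most the product of the sizes of these $k$ projections.

(d) As $d<m$, there is a point of degree $2$, so $2\alpha_2<q+1$. Hence $h(e_2)\ge\max\{1,\frac{q-1}2\}$.
\end{proof}

For $r_j=1$ the next lemma is \cite[Lemma 2.7]{Svoray}.

\begin{lemma}\label{Collisions}
Let $X\subseteq D$, let $J$ be a set of indices and let $r_j\ge1$ be integers. Suppose that $N$ pairs $(b,j)\in X\times J$ have $b_j<r_j$, and that $N'$ pairs have $b+r_je_j\notin D$. Then $N(N-m)\le2mpN'$.
\end{lemma}

\begin{proof}
Map each of the $N$ pairs to the class of $b-r_je_j$. There are at least $N^2/m-N$ ordered choices of distinct pairs $(b,i)$, $(b',j)$ with the same image. For such a choice $i\ne j$. The vectors $b+r_je_j$ and $b'+r_ie_i$ are congruent and differ in the coordinate $i$, so one of them is not in $D$. As $b,i,j$ determine $b'$, there are at most $2pN'$ choices.
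\end{proof}

\section{Proof of the main theorem}

We are going to argue with sequences of semigroups, passing to subsequences freely. Asymptotic notation refers to the sequence, and $a\ll b$ means $a=O(b)$.

\subsection{Lower bounds for $\Sigma$}

\begin{lemma}\label{FixedD}
There is no sequence with $d$ fixed, $q\to\infty$ and $\Sigma=o(q)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha_j/q\to\beta_j$ and that the law of $(\alpha_jx_j/q)_j$ converges weakly. The support $X$ of the limit lies in the simplex $\mathcal T=\{v\ge0:\sum v_j\le1\}$. Put $L_j=\beta_j\mathbb N$ if $\beta_j>0$, and $L_j=[0,\infty)$ otherwise.

All but $o(m)$ points satisfy $h(t_jx)=o(q)$. After rescaling, the $j$-line through such a point is a progression of step $\alpha_j/q$, which starts on $v_j=0$ and ends within $o(1)$ of $\sum v_i=1$. Every neighbourhood of a point $v\in X$ contains $\gg m$ of these points. It follows that $1-\sum_{i\ne j}v_i\in L_j$. It also follows that $v'\in X$ whenever $v'\in\mathcal T$ arises from $v$ by replacing $v_j$ with an element of $L_j$, because a positive proportion of each of those lines is close to $v'$. Hence $0\in X$, and then $X\supseteq\mathcal T\cap\prod L_j$. Looking at the axes, we get $1-t\in L_j$ for all $t\in L_i\cap[0,1]$ and $i\neq j$. Therefore the $\beta_j$ are all zero, or all equal to $1/k$ for an integer $k$.

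In the first case $X=\mathcal T$. Let $\mathcal T'=\{x\in\mathbb R_{\ge0}^p:\sum\alpha_jx_j\le q\}$ and fix $t<1$. The down-set $D$ eventually contains all integer points of $t\mathcal T'$, while $m\le(1+o(1))\operatorname{vol}\mathcal T'$. The vectors congruent to $0$ form a lattice of index $m$. It has no non-zero point in $t(\mathcal T'-\mathcal T')$, since the positive and negative parts of such a point would be congruent points of $D$. This convex body has volume $t^p\binom{2p}p\operatorname{vol}\mathcal T'$. Minkowski's convex body theorem gives $t^p\binom{2p}p\le2^p$, which is false for $t$ close to $1$.

In the second case eventually $D=\{|x|\le k\}$, and $k\ge2$ since $d<m$. As in Lemma \ref{Collisions}, the vectors $b-e_j$ with $b\in\mathbb N^p$, $|b|<k$ and $b_j=0$ are pairwise incongruent. None of them is congruent to a point $b'$ of degree less than $k$, since $b$ and $b'+e_j$ are distinct points of $D$. Thus $p\binom{k+p-2}{p-1}\le\binom{k+p-1}{p-1}$. This means $(p-1)(k-1)\le0$, a contradiction.
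\end{proof}

\begin{lemma}\label{Flat}
If $p\to\infty$, $T\to\infty$, $\bar h=O(T)$ and $\Sigma=o(pT)$, then $\Pb(h\ge T)\to0$.
\end{lemma}

\begin{proof}
Otherwise Markov's inequality yields $T'\ge T$ with $\Pb(T'\le h<\frac54T')\gg1$. Apply Lemma \ref{Collisions} to all indices, with $X=\{h\ge T'\}$ and $r_j=\lceil T'/(3\alpha_j)\rceil$. Subtracting $r_je_j$ maps $\{b\in X:b_j\ge r_j\}$ injectively into $\{h\ge\frac54T'\}$. Hence $N\gg pm$, and so $N'\gg pm$. Each of the $N'$ pairs has $h(t_jb)\ge T'/2$, whence $\Sigma\gg pT$, a contradiction.
\end{proof}

We shall combine Lemma \ref{Flat} with the following inequality. If $\alpha_j\le T/4$ for all $j\in J$, then applying \eqref{line} to $\varphi=(h-T)_+$ and summing over $J$ gives
\begin{equation}\label{tail}
|J|\ \E(h-T)_+\le\Sigma+2(q+1)\,\Pb(h\ge T/2).
\end{equation}

\begin{lemma}\label{Resampling}
Let $m\to\infty$, let $M$ be a set of indices, and let $U'\subseteq U$ consist of $m-o(m)$ vectors with entries in $\{0,1\}$ and support in $M$. Let $B'=\{x-e_i:x\in U',\ x_i=1\}$. If only $o(m)$ pairs $(b,j)\in B'\times M$ have $b+e_j\notin U'$, then $\Sigma\gg q$.
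\end{lemma}

\begin{proof}
Choose $x\in U'$ uniformly and order its summands at random. Replace them, one after the other, by independent uniform elements of $M$. Each step is a symmetric Markov kernel on tuples of a given length. So the law of the process, killed on leaving $U'$, stays below the initial law. Consequently the probability of ever leaving $U'$ is at most
$$
\frac1{|U'|}\sum_{x\in U'}\ \sum_{i\in\supp x}\frac{|\{j\in M:x-e_i+e_j\notin U'\}|}{|M|}=o(1),
$$
and the law of the final point is within $o(1)$ of the uniform law in total variation.

Let $Z_k$ be the $k$-th partial sum of a sequence of independent copies of $\alpha_j$, with $j$ uniform in $M$. The events $\{q\le Z_k<q+1\}$ are disjoint. Hence all but $o(m)$ points have one and the same degree $k$. For this $k$, the variable $Z_k-q$ lies in $[0,1)$ with probability $1-o(1)$ and converges to the uniform law. The characteristic function of that law has a simple zero at $2\pi$.

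If $k\to\infty$, the limit is infinitely divisible, so its characteristic function has no zeros \cite[XVII.1]{Feller}. If $k\ge2$ is constant, then $\alpha_j-q/k\in[0,1/k]$ with probability $1-o(1)$, so the limiting characteristic function is the $k$-th power of a differentiable function. Both cases are impossible, and $k=1$. Thus $e_j\in U$ for $m-o(m)$ indices $j$. For these the pair $(e_2,j)$ is blocked, and we conclude by Lemma \ref{Counting}(d).
\end{proof}

\begin{lemma}\label{OneScale}
Suppose that $p\to\infty$, $A\to\infty$, $\Sigma=o(p\bar h)$ and $\max_D|\supp x|=o(p)$. Then there is $T\gg A$ such that $\Sigma\gg(r+q/T)\bar h$, where $r$ is the number of indices with $|\alpha_j-T|>T/4$.
\end{lemma}

\begin{proof}
Since $p\bar h=KA$, Lemma \ref{Identities}(b) gives $q\sim p\bar h$. Choose $b\in B$ with probability $h(b)/n$, and independently a uniform index $j$. The pair is blocked with probability at most $\Sigma/(p\bar h)=o(1)$. The sum of $h(b+e_j)$ over the pairs that are not blocked is $\sum_x|\supp x|\,h(x)=o(pn)$. Also $h(b)\ge\sqrt A$ with probability $1-o(1)$. Hence $\alpha_j/h(b)\to1$ in probability. By fixing a suitable $j$ we find a number $T$ and a set $X\subseteq B$ such that $h\sim T$ uniformly on $X$ and $\sum_Xh\sim n$. Then $|X|\sim n/T$, and $T\gg A$.

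If $\alpha_j>\frac54T$, then $t_jb=b$ for all $b\in X$. Let $\alpha_j<\frac34T$, and consider a $j$-line that meets $X$ and ends at a point with $h<T/10$. It has at most $1+T/\alpha_j$ points in $X$, and at least $\lfloor0.78\,T/\alpha_j\rfloor\ge1$ points with $T/10\le h\le9T/10$. There are only $o(|X|)$ points of the latter kind in $D$, so $h(t_jb)\ge T/10$ for all but $o(|X|)$ points of $X$. In both cases $\sigma_j\gg\bar h$ uniformly, and thus $\Sigma\gg r\bar h$.

If $q<\frac65T$, then $r\ge1$ by Lemma \ref{Counting}(d) and we are done. Otherwise apply Lemma \ref{Collisions} to $X$ and all indices, with $r_j=1$. We have $N\sim p|X|\sim mq/T$, so $N'\gg mq^2/(pT^2)$ and $\Sigma\gg N'T/m\gg\bar hq/T$.
\end{proof}

\begin{proposition}\label{SigmaBounds}
For all semigroups with $2<d<a_1$ we have:
\begin{enumerate}[\rm(a)]
\item $1+\Sigma\gg\bar h$;
\item $1+\Sigma\gg\min\{\sqrt q,\ q/\log m\}$;
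\item $1+\Sigma\gg d\,m^{-1/k}$ if $k\ge2$ and $m\ge2d^{k-1}$.
\end{enumerate}
The constants are absolute in {\rm(a)} and {\rm(b)}, and depend only on $k$ in {\rm(c)}.
\end{proposition}

\begin{proof}
(a) Suppose $1+\Sigma=o(\bar h)$ along a sequence. Then $A\ge\bar h\to\infty$ and $q\sim d\bar h$, so $p\to\infty$ by Lemma \ref{FixedD}. Lemma \ref{Flat} gives $\Pb(h\ge\bar h/2)\to0$. Hence $\E(h-4C\bar h)_+\ge\bar h/3$ eventually, for every fixed $C\ge1$. By \eqref{tail} only $o(p)$ indices have $\alpha_j\le C\bar h$, so $|\supp x|\le p/C+o(p)$ on $D$. As $C$ is arbitrary, Lemma \ref{OneScale} applies. In that lemma $T\ll q$, so it gives $\Sigma\gg\bar h$, a contradiction.

(b) Suppose that $1+\Sigma$ is both $o(\sqrt q)$ and $o(q/\log m)$. By Lemma \ref{Counting}(b) we have $K(1+\Sigma)=o(q)$, and so $q\sim d\bar h$. By (a) we have $d\gg q/(1+\Sigma)$, so $\log m=o(p)$. Therefore $q\sim KA$ and $1+\Sigma=o(A)$. Lemma \ref{OneScale} applies and gives
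$$
(r+q/T)\,|B|\ll m\Sigma/A=o(m).
$$
Let $M=\{j:|\alpha_j-T|\le T/4\}$. Each point of $D$ has $O(q/T)$ summands from $M$. Hence only $o(m)$ pairs $(b,j)\in B\times M$ have $b_j\ge1$ or $b+e_j\in B$. By Lemma \ref{Counting}(a), at most $r|B|$ points of $U$ have a summand outside $M$. So the set $U'$ of points of $U$ with entries in $\{0,1\}$ and support in $M$ has $m-o(m)$ elements. On the corresponding set $B'$ we have $h\ge T/2$, so at most $2m\Sigma/T=o(m)$ pairs in $B'\times M$ are blocked. Lemma \ref{Resampling} now gives $\Sigma\gg q$, a contradiction.

(c) We may assume $d\ge m^{1/k}$. At most $d^{k-1}\le m/2$ points have degree less than $k$, so $K\gg dm^{-1/k}$ by Lemma \ref{Counting}(c). If $K\ge2\log_2m$, then $\Sigma\ge K/2$ by Lemma \ref{Counting}(b). Otherwise $|B|\le4m^{1-1/k}\log_2m$, and
$$
\E|\supp x|\le k+\frac{N_{k+1}}m\log_2m\le k+\frac{|B|^{1+1/k}}m\log_2m
$$
is bounded in terms of $k$. In both cases $K\ll1+\Sigma$.
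\end{proof}

\subsection{Comparison of $\Delta$ and $\Sigma$}

We call a sequence of distinct semigroups \emph{critical} if $\Delta/m\le\epsilon(1+\Sigma)$ for some positive $\epsilon\to0$. Our task is to show that there is none. By Lemma \ref{Identities}(b), a critical sequence eventually satisfies
\begin{equation}\label{critical}
G\ge\bar u-\epsilon+(1-\epsilon)\Sigma,\qquad \Sigma\le2K,\qquad KA-o(K)\le q,\qquad q+1\le6KA .
\end{equation}
Since $m\le(q+2)^p$, only finitely many semigroups have both $p$ and $q$ below a given bound. Lemma \ref{FixedD} then shows that $p\to\infty$.

\begin{lemma}\label{Tiny}
In a critical sequence, for every $\theta>0$ there is $\eta\in(0,1)$ such that eventually at most $\theta p$ indices have $\alpha_j<\eta A$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\theta p$ indices have $\alpha_j=o(A)$, and so $A\to\infty$. Since $\E(h-A/2)_+\ge\xi A/2$, inequality \eqref{tail} gives $\theta KA/2\le2K+12KA\,\Pb(h\ge A/4)$. This contradicts Lemma \ref{Flat}.
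\end{proof}

The next proof adapts the entropy inequality of Kaimanovich and Vershik \cite{KV}. Entropy is also used in \cite{Svoray}, to treat bounded $q$.

\begin{lemma}\label{KLarge}
In a critical sequence $K\to\infty$.
\end{lemma}

\begin{proof}
Suppose $K=O(1)$. Then $|B|=o(m)$, and $\sum_U|x|\le Km$ by Lemma \ref{Counting}(a). If $\gg m$ points have a fixed degree $k$, then $m\ll p^k$, and $p^k\ll m$ by Lemma \ref{Counting}(c). So along a subsequence there is a single $k$ such that $m\asymp p^k$ and the set $U_k$ of points of $U$ of degree $k$ has $m-o(m)$ elements. For $x\in U_k$ let $\alpha^{(1)}\le\cdots\le\alpha^{(k)}$ be the values $\alpha_j$ of its summands. Fix a small $\theta>0$, and let $\zeta_i$ be the least number such that at least $\theta m$ points of $U_k$ have $\alpha^{(i)}\le\zeta_i$.

We claim that only $o(m)$ points of $U_k$ satisfy both $u<\theta$ and $\alpha^{(i)}>\zeta_i+\theta$. Suppose that $\gg m$ do. Let $X_1,\ldots,X_k$ be the generators, in increasing order, of a uniformly random such point. Let $Y_1,\ldots,Y_i$ be the $i$ smallest generators of an independent uniform point of $U_k$ with $\alpha^{(i)}\le\zeta_i$. We view all of them in $\mathbb Z/m\mathbb Z$ and put $X=\sum X_l$ and $Y=\sum Y_j$.

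Each of the two points is uniform on $\gg p^k$ tuples. Hence any $s$ of the $X_l$, and any $s$ of the $Y_j$, have joint entropy $s\log p+O(1)$. The same is true of their sum, which determines them because $D$ is a down-set.

Fix $l\ge i$ and put $Z=X-X_l$. Then $Z+Y_j$ is the class of an element of $\Sw$ not exceeding $F$. Therefore
$$
\Ent(Z+Y_j)\le\log|B|\le\Ent(Z)+O(1).
$$
Put $Y'=Y_1+\cdots+Y_{j-1}$. Each of the pairs $(Z+Y',Y_j)$ and $(Z+Y_j,Y')$ determines $Z+Y'+Y_j$, and together they determine $(Z,Y',Y_j)$. Submodularity of entropy gives
\begin{align*}
\Ent(Z+Y'+Y_j)&\le\Ent(Z+Y')+\Ent(Z+Y_j)+j\log p-\Ent(Z,Y',Y_j)\\
&\le\Ent(Z+Y')+O(1).
\end{align*}
By induction $\Ent(Z+Y)\le(k-1)\log p+O(1)$, and so
$$
\Ent(X_l\mid X+Y)\le\Ent(Z+Y)+\Ent(X_l)-\Ent(X)=O(1).
$$
This holds for all $l\ge i$, so $\Ent(X+Y,X_i,\ldots,X_k)\le\log m+O(1)$. But the left side is at least $\Ent(X_i,\ldots,X_k)+\Ent(Y)=(k+1)\log p+O(1)$. This contradiction proves the claim.

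By the claim some point has $\alpha^{(i)}\le\zeta_i+\theta$ for all $i$, so $q\le\sum\zeta_i+k\theta$. On the other hand, all but $k\theta m$ points of $U_k$ have $\alpha^{(i)}\ge\zeta_i$ for all $i$. For these points
$$
\sum_i\chi(\alpha^{(i)},u)\le q+u-\sum_i\lceil\zeta_i-u\rceil\le u+k\theta+\sum_i\chi(\zeta_i,u).
$$
As $\E\chi(\zeta_i,u)=0$, the contribution of $U_k$ to $G$ is at most $\bar u+O(\theta)$.

Take $\eta$ from Lemma \ref{Tiny}. The indices with $\alpha_j<\eta A$ contribute at most $\theta K$ in absolute value both to $G$ and to its part over $U_k$, by Lemmas \ref{Identities}(b) and \ref{Counting}(a). The other indices occur at most $6K/\eta$ times in each point, so they contribute $o(1)$ outside $U_k$. Since $\theta$ is arbitrary, $G\le\bar u+o(1)$, and \eqref{critical} gives $\Sigma\to0$.

Now apply Lemma \ref{Resampling} to all indices and to the points of $U_k$ with entries in $\{0,1\}$. There are $m-o(m)$ of these points, and at most $m\Sigma+2k|B|=o(m)$ exceptional pairs. We obtain $\Sigma\gg q\ge1$, a contradiction.
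\end{proof}

\begin{lemma}\label{SigmaSmall}
In a critical sequence $\Sigma=o(K)$.
\end{lemma}

\begin{proof}
We distinguish two cases.

\emph{Case 1: $A\to\infty$.} By \eqref{critical} it suffices to show $G\le o(K)$. Note that $K$ and $A$ are $o(q)$. Moreover $\E|x|=o(q)$ by Lemmas \ref{Identities}(a) and \ref{Tiny}. Fix $\theta>0$, take $\eta$ from Lemma \ref{Tiny}, and let $J=\{j:\eta A\le\alpha_j\le A/\theta\}$. Since $G_j\le\min\{\xi,2A\xi/\alpha_j\}$, the indices outside $J$ contribute at most $3\theta K$ to $G$.

For $I\subseteq J$ put $W_I=\sum_{I}\alpha_jx_j$ and $\phi=W_I/q-|I|/p$. Equation \eqref{line} for $\varphi=h\phi$ reads
$$
\E[h\phi]+O(\sigma_j)=\E\big[x_j\lceil\alpha_j-u\rceil\phi\big]-1_I(j)\,\frac{\alpha_j}q\,\E[x_jh(x-e_j)].
$$
Multiplying by $1_I(j)-|I|/p$ and summing over all $j$, we get
$$
q\,\E\phi^2\ll\Sigma+\E|x|+A/\theta=o(q).
$$
Thus $\E[W_I\chi(\alpha_i,u)]=o(q)$ for every index $i$.

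Split $J$ into boundedly many sets $I$ on which $A/\alpha_j$ and $\{\alpha_j\}$ vary by at most $\theta\eta$. If $i\in I$ has the least fractional part, then
$$
\sum_{j\in I}x_j\chi(\alpha_j,u)\le\frac{W_I}A\Big(\frac A{\alpha_i}\chi(\alpha_i,u)+2\theta\Big).
$$
Hence $\sum_JG_j\le(12\theta+o(1))K$, as required.

\emph{Case 2: $A=O(1)$.} Fix a small $\eta$ with $1/\eta\in\mathbb N$. Implied constants do not depend on $\eta$ unless indicated. Divide $[1,\infty)$ into intervals of length $\eta$ and the half-line $[1/\eta,\infty)$, and group the indices according to the position of $\alpha_j$. Discard the groups of size at most $\eta^3p$; they contain at most $\eta p$ indices in all. We call the other groups \emph{blocks}, and give them weights $\nu_I$ proportional to $|I|$ with $\sum\nu_I=1$. Put $f_I=1$ for the block of the half-line, and $f_I=f_{\alpha_i}$ with $i=\min I$ for the other blocks. All the $f_I$ are non-increasing, satisfy \eqref{fbounds} and have mean $1$.

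Let $X_I=|I|^{-1}\sum_Ix_j=O_\eta(\xi)$. Partition $D$ into \emph{cells} according to the cube containing $(X_I)_I$ in a randomly translated grid of mesh $\eta\xi$. If $j$ lies in a block, then $x$ and $x-e_j$ lie in different cells with probability $O_\eta(1/K)$. For a cell $\kappa$ we write $\av{\cdot}$ for the mean over $\kappa$, and we put
$$
\varepsilon_\kappa=\eta\xi+\eta\av h+\frac1{|\kappa|}\sum_I\frac1{|I|}\sum_{j\in I}\ {\sum_x}'\,x_jh(x-e_j).
$$
Here the last sum is over those $x$ for which exactly one of $x$ and $x-e_j$ lies in $\kappa$. We regard quantities attached to cells as functions on $D$. Since $h(x-e_j)\le h(x)+2\alpha_j$ and $K\to\infty$, we can fix the grid so that eventually $\E\varepsilon_\kappa=O(\eta\xi)$.

We now work in one cell, and write $\approx$ and $\lesssim$ for relations that hold up to $O(\varepsilon_\kappa)$. Define
$$
\tau_I(\varphi)=\frac1{|I||\kappa|}\sum_{j\in I}\ \sum_{x:\,t_jx\in\kappa}\varphi(t_jx),\qquad
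n_I=\frac1{|I|}\sum_{j\in I}\av{\alpha_jx_j},
$$
$$
c_I=\av{f_I(u)},\qquad s_I=\av h-c_In_I,\qquad V_I=\max_Jn_J-n_I\ge0 .
$$
Let $v$ be the mean of $u$ on $\kappa\cap U$, or $0$ if this set is empty. If $|\varphi|\le2h$ on $B$, then \eqref{line} applied to $\varphi1_\kappa$ gives
$$
\tau_I(\varphi)-\av\varphi\approx\frac1{|I|}\sum_{j\in I}\av{x_j(\varphi(x)-\varphi(x-e_j))}.
$$
Taking $\varphi=1$, $\varphi=h$ and $\varphi=y-v$ we obtain
\begin{equation}\label{cell}
\tau_I(1)\approx1,\qquad \tau_I(h)\lesssim s_I,\qquad n_I\approx v-\av y-\tau_I\big((v-y)1_B\big).
\end{equation}
For the second relation we used that $X_I$ varies by at most $\eta\xi$ on $\kappa$, that $n_I\lesssim2\av h$, and that $\lceil\alpha_j-u\rceil\ge\lceil\alpha_i-u\rceil$ and $\alpha_i\ge(1-\eta)\alpha_j$ for $i=\min I$. On the half-line we used $\lceil\alpha_j-u\rceil\ge(1-\eta)\alpha_j$ instead. For the third relation we used $\tau_I((y-v)1_U)=\av{(1+X_I)(y-v)1_U}\approx0$.

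We claim that
\begin{equation}\label{tenthirds}
c_IV_I\lesssim\tfrac{10}3\,s_I .
\end{equation}
On $B$ we have $0\le v-y\le v+h\le(1+v)h$, so \eqref{cell} gives $V_I\lesssim(1+v)s_I$. This proves the claim if $c_I\le\frac53$ or $v\le\frac13$. In the remaining case $\av u\le2-c_I<\frac13$ by \eqref{fbounds}. Put $\beta=\tau_I(1_B)$, so that $\beta\lesssim1$ and $\beta\lesssim s_I$. From \eqref{cell} we get
$$
(c_I-1)n_I\lesssim\av u-v(1-\beta)\lesssim\beta/3,
$$
and hence $c_In_I\lesssim s_I$. For every block $J$ we have $c_I\le2c_J$ and $c_Jn_J\lesssim\av h$. Therefore $c_IV_I\lesssim2\av h-c_In_I=c_In_I+2s_I\lesssim3s_I$, which proves \eqref{tenthirds}.

Next we average over the cells. Put $n_*=\sum\nu_Jn_J$ and $V_*=\sum\nu_JV_J$. Each discarded index has $\E[\alpha_jx_j]\le2\bar h$, and $\E c_I=1$. Hence $\E[c_In_*]\ge q/p-O(\eta\xi)\ge\bar h-O(\eta\xi)$ by \eqref{critical}. In other words,
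\begin{equation}\label{average}
\E\big[s_I+c_I(V_*-V_I)\big]=\E\big[\av h-c_In_*\big]\le O(\eta\xi).
\end{equation}
With $P_{IJ}=\E[f_I(u)V_J]$, inequalities \eqref{tenthirds} and \eqref{average} give
\begin{equation}\label{matrix}
\sum_J\nu_JP_{IJ}\le\tfrac7{10}P_{II}+O(\eta\xi)\qquad\text{for every block }I .
\end{equation}
Each $f_I$ is non-increasing and varies by a factor of at most $2$. Thus $f_I(u)f_J(u')\le2f_I(u')f_J(u)$ for all $u,u'$, and so $P_{II}P_{JJ}\le2P_{IJ}P_{JI}$. If no $P_{II}$ vanishes, the inequality of the means yields
$$
\sum_{I,J}\nu_I\nu_J\frac{P_{IJ}}{P_{II}}\ge\frac1{\sqrt2}>\frac7{10}.
$$
Comparing with \eqref{matrix}, we see that in any case some block has $P_{II}=O(\eta\xi)$. For this block \eqref{matrix} gives $\E V_*=O(\eta\xi)$. Averaging \eqref{average} over $I$ then gives $\sum\nu_I\E s_I\le O(\eta\xi)$. Finally $\E\tau_I(h)=|I|^{-1}\sum_I\sigma_j$, and $\sigma_j\le\bar h$ for the discarded indices. So $\Sigma=O(\eta K)$, and $\eta$ is arbitrary.
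\end{proof}

Given a set $M$ of indices, we write $x^*$ for the indicator vector of $M\cap\supp x$.

\begin{lemma}\label{Structure}
A critical sequence has a subsequence with the following properties.
\begin{enumerate}[\rm(a)]
\item If $|J|\ge\frac34p$, then $\sum_J\sigma_j\gg K\xi$. In particular $\xi\to0$.
\item There are numbers $\alpha\ge1$, with constant fractional part, such that $\alpha_j=\alpha+o(1)$ for all but $o(p)$ indices, $A\sim\alpha$ and $q\sim K\alpha$. The distribution of $z(b)=y(b)+\alpha$ on $B$ tends to the uniform law on $[0,1]$.
\item Let $W_j=[0,1)\cap[\alpha_j-\alpha,\alpha_j-\alpha+1)$. Uniformly in $j$ and in monotone functions $\varphi:[0,1)\to[0,2]$,
$$
\alpha_j\E[x_j\varphi(u)]\le\xi\alpha_j\int_{W_j}\varphi+o(\bar h).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemmas \ref{Tiny} and \ref{Identities}(a), at least $p/2$ indices in $J$ have $\E x_j\ll\xi$. For such $j$, the lengths $l$ of the $j$-lines of the down-set $B$ satisfy $\sum l=|B|$ and $\sum l^2=\sum_B(2b_j+1)\ll|B|$. So there are $\gg|B|$ such lines. Lemma \ref{Collisions} with $X=B$ and $r_j=1$ therefore has $N\gg Km$, and it gives $N'\gg K\xi m$. The last assertion follows from Lemma \ref{SigmaSmall}.

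(b) Only $o(p|B|)$ pairs are blocked. With $\theta,\eta$ as in Lemma \ref{Tiny}, at most $(\theta p+6K/\eta)|B|$ pairs have $b+e_j\in B$. So $b+e_j\in U$ for all but $o(p|B|)$ pairs. Choose $b$ with $h(b)\le2A$ such that $M=\{j:b+e_j\in U\}$ has $p-o(p)$ elements. The $\alpha_j$ with $j\in M$ lie in an interval of length $1$, and they are $\asymp A$ by Lemma \ref{Tiny}. In particular $\sum_Mx_j\ll K$ on $D$. We use $\sum_D(x_j-1)_+\le\sum_Bb_j$ for $j\in M$, and Lemma \ref{Identities}(a) for $j\notin M$, to obtain
\begin{equation}\label{weight}
\E\Big|q-\sum_j\alpha_jx_j^*\Big|=o(q).
\end{equation}

Fix a small $\theta>0$. Let $I$ and $I'$ consist of the $\lceil\theta p\rceil$ smallest and largest indices in $M$, and let $w=1_I-|I|/|M|\in\mathbb R^M$. The sum of $w_j\,(w\cdot b^*)$ over $(b,j)\in B\times M$ is zero. The blocked pairs contribute $O(Km\Sigma)$ to it, and the others contribute $\sum_x\big((w\cdot x^*)^2+O(K)\big)$. Hence $\E(w\cdot x^*)^2=o(K^2)$. By \eqref{weight}, all but $o(m)$ points then have $\gg K$ indices of $I$ in their support. So $\gg|B|$ points $b$ have the form $x-e_i$ with $i\in I$, $x\in U$ and $u(x)\ge1-\theta$. If $\min_{I'}\alpha_j-\max_I\alpha_i\ge\theta$, then all pairs $(b,j)$ with such $b$ and $j\in I'$ are blocked, contrary to Lemma \ref{SigmaSmall}.

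After deleting $o(p)$ indices from $M$, we thus have $\alpha_j=\alpha+o(1)$ on $M$ for some $\alpha\ge1$, and \eqref{weight} still holds. Along a subsequence we can make $\{\alpha\}$ constant by changing $\alpha$ by $o(1)$. Now $\E\big||x^*|-q/\alpha\big|=o(K)$. The pairs $(b,j)\in B\times M$ that are not blocked correspond to the pairs $(x,j)$ with $x^*_j=1$, and $z(b)=u(x)+o(1)$ for almost all of them. This gives $q\sim K\alpha$ and the limit law of $z$.

Call $b\in B$ \emph{stray} if $z(b)\notin[0,1)$. Since $h(b)=\lceil\alpha-z(b)\rceil$, the sum of $h$ over the other points of $B$ is $(1+o(1))\alpha|B|$. But $A\le(1+o(1))\alpha$ by \eqref{critical}. So $A\sim\alpha$, and the sum of $h$ over the stray points is $o(n)$.

(c) The quantity $m\E[x_j\varphi(u)]$ is the sum of $\varphi(u(b+re_j))$ over all $b\in B$ and $r\ge1$ with $b+re_j\in D$. For each $b$ there are at most $(h(b)+1)/\alpha_j$ values of $r$. So the stray points $b$ are absorbed in the error term. The same holds for the non-stray $b$ with $b+e_j\in B$: they have $h(b)\ll A$, and there are $o(|B|)$ of them because $b+e_j$ is stray. In the remaining terms $r=1$, $\alpha_j\le\alpha+1$ and $u(b+e_j)=z(b)+\alpha_j-\alpha\in W_j$. We conclude by (b).
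\end{proof}

\begin{proposition}\label{Comparison}
There is $\gamma_0>0$ such that $\Delta\ge\gamma_0m(1+\Sigma)$ for all but finitely many semigroups with $2<d<a_1$.
\end{proposition}

\begin{proof}
Otherwise there is a critical sequence as in Lemma \ref{Structure}. Let $\lambda\to0$ so slowly that $\epsilon$ and all the relative errors in that lemma are $o(\lambda^2)$. Put
$$
M=\{j:|\alpha_j-\alpha|\le\lambda\},\qquad \Sigma_M=\sum_{j\in M}\sigma_j,\qquad
\delta=\frac1{|M|^2}\sum_{\substack{i,j\in M\\ i<j}}(\alpha_j-\alpha_i)=o(\lambda^2).
$$
Eventually $\sum_Mx_j\le2K$ on $D$. By Lemma \ref{Structure}(b), only $o(|B|)$ points of $B$ have $u$ in a given arc $Z\subset\mathbb R/\mathbb Z$ of length $O(\lambda)$. Moreover, if $j\in M$ and $x=b+e_j$, then $x_j-x_j^*=b_j$ and $u(b)\equiv u(x)-\alpha+O(\lambda)$. It follows that
\begin{equation}\label{clean}
\E\Big[1_Z(u)\sum_{j\in M}(x_j-1_Ux_j^*)\Big]=o(K\xi)=o(\Sigma_M).
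\end{equation}

\emph{Step 1: a weighted formula for $\Delta$.} Let $\bar\alpha$ be the mean of the $\alpha_j$ over $M$, and put
$$
f(u)=\frac1{\bar\alpha|M|}\sum_{j\in M}\lceil\alpha_j-u\rceil,\qquad\qquad \Lambda_j=\bar h-\alpha_j\E[x_jf(u)].
$$
The function $f$ is a convex combination of the $f_{\alpha_j}$, and $|f-1|\le1/\bar\alpha$. Since $\bar h/\bar\alpha\to0$, eventually
\begin{equation}\label{weighted}
\frac\Delta m=\E[uf]+\E[h(1-f)]+\sum_j\Lambda_j\ \ge\ \frac16+\sum_j\Lambda_j .
\end{equation}
Let $j\notin M$ and $t=\alpha_j-\alpha$. The quantity $\alpha_j\int_{W_j}f$ is at most $(\alpha+t)(1-t)\le\alpha(1-t^2)$ if $0<t\le1$. It is at most $\alpha(1-|t|/2)$ if $-1\le t<0$, and it is zero otherwise. Lemma \ref{Structure}(c) therefore gives
\begin{equation}\label{outside}
\Lambda_j\ge\lambda^2\bar h/2\ge\lambda^2\sigma_j/2\qquad(j\notin M).
\end{equation}
Put $R=1+\Sigma_M+\sum_{j\notin M}\Lambda_j$. Then $R\ge\lambda^2(1+\Sigma)/2$. As $\epsilon=o(\lambda^2)$, we reach a contradiction if we show that $\Delta/m\gg R$.

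For $\theta\in[0,1]$ with $\theta|M|\in\mathbb N$, let $w^\theta\in\mathbb R^M$ equal $1-\theta$ on the first $\theta|M|$ indices and $-\theta$ on the others. Put $v_\theta=K\theta(1-\theta)$. For fixed $u$, the numbers $\lceil\alpha_j-u\rceil$ with $j\in M$ take at most two consecutive values. Hence there is $\theta(u)$ such that
$$
\lceil\alpha_j-u\rceil-\bar\alpha f(u)=-w_j^{\theta(u)}\quad(j\in M),\qquad\qquad \E v_{\theta(u)}=K\delta .
$$
The vector $w^{\theta(u)}$ vanishes unless $u$ is within $\lambda$ of $\alpha$ modulo $1$.

For $j\in M$ we have, uniformly, $\E[x_jf]=\xi+o(\xi)+O(\sigma_j)$. The upper bound is Lemma \ref{Structure}(c), and the lower bound follows from Lemma \ref{Structure}(b) by summing over the pairs $(b,j)$ that are not blocked. The numbers $\alpha_j-\bar\alpha$ are $o(1)$ on $M$, their sum is zero, and $\sum_M|\alpha_j-\bar\alpha|\le2\delta|M|$. So Lemma \ref{Identities}(a) and \eqref{clean} give
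\begin{equation}\label{inside}
\sum_{j\in M}\Lambda_j=\Sigma_M-\Gamma+o(\Sigma_M+K\delta),\qquad\text{where }\ \Gamma=\E\big[1_U\,w^{\theta(u)}\cdot x^*\big].
\end{equation}

\emph{Step 2: deviations produce nearby blocked pairs.} Fix $\eta=1/200$ and $\tau=\eta/100$. Consider the multiples $\theta\in[0,1]$ of $\lceil|M|/K\rceil/|M|$, whose spacing lies between $1/K$ and $2/K$. Let $\mathcal W$ consist of the vectors $\pm w^\theta$ for these $\theta$, together with $2w^\theta$ when $\theta\le\frac12$. We write $v_w=v_\theta$. Each $w\in\mathcal W$ has sum zero and entries in $[-1,2]$. Put
$$
S_w(x)=w\cdot x^*-\eta v_w,\qquad\qquad \Psi(x)=\max_{w\in\mathcal W}S_w(x)\ge0 .
$$
Comparing an arbitrary $\theta$ with its two neighbours among the chosen values and $1$, we get
\begin{equation}\label{deviation}
\begin{aligned}
|w^\theta\cdot x^*|&\le\eta v_\theta+\Psi+O(1)&&\text{for all }\theta,\\
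2w^\theta\cdot x^*&\le\eta v_\theta+\Psi+O(1)&&\text{for }\theta\le\tfrac13 .
\end{aligned}
\end{equation}
For $c\in[0,1]$ let $\phi_c(t)=\exp(-|t-c|/\sqrt\lambda)$. Define $s_c$ so that $ms_c$ is the sum of $\phi_c(z(b))$ over the blocked pairs in $B\times M$. We claim that
\begin{equation}\label{local}
\E\big[1_U1_{|u-c|\le2\lambda}\Psi\big]\le(1+\eta)s_c+o(1).
\end{equation}

We use exponential weights. Let $\pi_w(x)$ be the probability vector on $\mathcal W$ proportional to $e^{\tau S_w(x)}$, and give each pair $(b,j)\in B\times M$ the charge $\phi_c(z(b))\sum_w\pi_w(b)w_j$. The charges sum to zero, and each is at least $-\phi_c(z(b))$. So the pairs that are not blocked have total charge at most $ms_c$.

If $x=b+e_j$, then $\phi_c(z(b))\pi_w(b)$ differs from $\phi_c(y(x))\pi_w(x)$ by a factor between $1-5\tau$ and $1+5\tau$. Let $|w|$ be the vector of absolute values of $w$. The identity $|w^\theta|=(1-2\theta)w^\theta+2\theta(1-\theta)$ gives $|w|\cdot x^*\le|S_w|+9v_w$. Put $d_w=\Psi-S_w\ge0$. The pairs with $b+e_j=x$ then have total charge at least $\phi_c(y(x))$ times
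$$
\sum_w\pi_w\big(w\cdot x^*-5\tau|w|\cdot x^*\big)\ \ge\ (1-5\tau)\Psi-\sum_w\pi_w\Big(2d_w-\frac{\eta v_w}2\Big).
$$
In the last sum only the terms with $d_w\ge\eta v_w/4$ can be positive. Since $\pi_w\le e^{-\tau d_w}$, they add up to at most $\frac4\tau\sum_we^{-\tau\eta v_w/8}=O(1)$. Hence
$$
(1-5\tau)\,\E[\phi_c(y)\Psi]\le s_c+O(\E\phi_c(y)).
$$
As $u$ is uniform, $\E\phi_c(y)\to0$, and \eqref{local} follows.

\emph{Step 3: the ends of $[0,1]$ produce blocked pairs.} We claim that
\begin{equation}\label{ends}
K\delta\le3s_c+o(R)\qquad\text{for }c\in\{0,1\}.
\end{equation}
Consider the triples $(x,i,j)$ with $x\in U$, $x_i^*=1$ and $j\in M$ such that $\alpha_j-\alpha_i\ge1-u(x)$ if $c=1$, and $\alpha_i-\alpha_j>u(x)$ if $c=0$. Put $b=x-e_i$, so that $\phi_c(z(b))=1-o(1)$. If $c=1$, the pair $(b,j)$ is blocked. If $c=0$, it is blocked unless $b+e_j$ is a point of $B$ with $u\ge1-2\lambda$, and this happens for $o(K|B|)=o(m\Sigma_M)$ pairs. Each pair comes from at most $|M|$ triples. So the number of triples is at most $m|M|(s_c+o(R))$.

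For fixed $j$ and $u$, the indices $i\in M$ satisfying the required inequality form an initial or a final segment of $M$. Let $\theta_j(u)$ be its relative size, and let $\varphi(u)$ be the mean of the $\theta_j(u)$ over $M$. The function $\varphi$ is monotone, it vanishes unless $|u-c|\le2\lambda$, and $\E\varphi=\int\varphi=\delta$. By \eqref{deviation}, given $x$ and $j$ there are at least $\theta_j(u)(|x^*|-\eta K)-\Psi-O(1)$ triples. Summing over the $x\in U$ with $|u-c|\le2\lambda$ and using \eqref{local} and \eqref{clean}, we obtain
$$
(2+\eta)s_c\ge\E\Big[\varphi(u)\sum_{j\in M}x_j\Big]-\eta K\delta-o(R).
$$
Now $(\alpha+\lambda)\sum_Mx_j\ge q-h-\sum_{j\notin M}\alpha_jx_j$. For $j\notin M$, Lemma \ref{Structure}(c) and \eqref{outside} give $\alpha_j\E[x_j\varphi]=o(\lambda^2\bar h)=o(\Lambda_j)$. So the expectation above is at least $(1-o(1))K\delta-o(R)$, and \eqref{ends} follows.

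\emph{Step 4: conclusion.} We may assume that the same one of the following cases holds along the whole sequence.
\begin{itemize}
\item If $\alpha\notin\mathbb Z$, let $C$ consist of the fractional part of $\alpha$, and let $c'=1$.
\item If $\alpha=1$, let $C=\{0\}$ and $c'=1$.
\item If $\alpha\ge2$ is an integer, let $C=\{0,1\}$ and $c'=0$.
\end{itemize}
In each case $w^{\theta(u)}=0$ unless $u$ is within $\lambda$ of $C$; for $\alpha=1$ this uses $\alpha_j>1$. Put $s=\sum_{c\in C}s_c$. Then
$$
s+s_{c'}\le(1+o(1))\Sigma_M .
$$
Indeed, the functions $\phi_c$ with different centres concentrate on disjoint intervals. In the third case $s_0$ is counted twice, but there $h(b)\ge2$ whenever $z(b)<\frac12$.

We have two bounds for $\Gamma$ from \eqref{deviation} and \eqref{local}:
$$
\Gamma\le\eta K\delta+(1+\eta)s+o(1),\qquad\qquad \Gamma\le6K\delta+\frac{1+\eta}2\,s+o(1).
$$
For the second one we also used $w^\theta\cdot x^*\le2K(1-\theta)\le6v_\theta$ when $\theta>\frac13$. We add them with weights $\frac{35}{36}$ and $\frac1{36}$ and apply \eqref{ends}, to get
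$$
\Gamma\le0.172\,K\delta+0.992\,s+o(1)\le0.992\,(s+s_{c'})+o(R)\le0.992\,\Sigma_M+o(R).
$$
By \eqref{ends} we also have $K\delta\ll R$. Thus \eqref{weighted} and \eqref{inside} give $\Delta/m\ge(0.008-o(1))R$, which is the desired contradiction.
\end{proof}

The main result is now at hand.

\begin{proof}[Proof of Theorem \ref{Main}]
Outside the finite set of Proposition \ref{Comparison} we have $\Delta\ge\gamma_0m(1+\Sigma)$. Insert the three bounds of Proposition \ref{SigmaBounds}, and recall that $m\bar h=F+1-g$ and $mq=F+1$.
\end{proof}

\section{Sharpness and two further problems}

Two families show that the bounds of Theorem \ref{Main} have the right order. For integers $r,N\ge2$ and $L\ge r$, consider the semigroup generated by
$$
rN,\ (r+1)N,\ \ldots,\ (2r-1)N\qquad\text{and}\qquad LN+1,\ \ldots,\ LN+N-1 .
$$
It has $a_1=rN$, $d=r+N-1$, $F+1=(L+r)N$ and $F+1-g=L+N$, so that
$$
\Delta=(r-1)L+N(N-1).
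$$
For $r=2$ and $L\to\infty$ we get $\Delta\sim F+1-g$. Given $m$ and $q$, take $r\asymp\max\{2,m^{1/2}q^{-1/4}\}$, $N\asymp m/r$ and $L\asymp qr$. Then $a_1\asymp m$, $F\asymp qm$ and $\Delta\ll\sqrt{a_1F}+F/a_1$. Since $F+1-g\ge F/a_1$ always holds, Theorem \ref{Main} gives the matching lower bound when $F\ge a_1\log^2a_1$. For smaller $F$ the two bounds differ by a factor $O(\sqrt{\log a_1})$.

For the second family we use a digit construction of the kind familiar from the postage stamp problem. Fix $k\ge2$, and for $t\ge2$ let
$$
E=\{it^r,\ t^k-it^r\ :\ 0\le i\le t,\ 0\le r<k\}.
$$
Every integer in $[0,t^k)$ has an expansion in base $t$ whose $k-1$ lower digits have prescribed signs and absolute values less than $t$, and whose top digit lies in $[0,t]$. So the sums of $k$ elements of $E$ are exactly the integers in $[0,kt^k]$. For $s\ge0$ put $m=kt^k+1+s$, and let $\Sw$ be generated by $m+E$ and all integers $\ge km$. Then $d=|E|+s\asymp t+s$. The elements below $km$ are sums of fewer than $k$ elements of $m+E$, so $F+1-g\ll t^{k-1}$ and
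$$
\Delta\ll d\,a_1^{1-1/k},
$$
with constants depending on $k$. As $s$ varies, $d$ takes every order of magnitude between $a_1^{1/k}$ and $a_1$. This shows that Theorem \ref{Main}(c) is optimal. In particular, for $k=2$ we obtain $\Delta\ll a_1^{3/2}/\rho$ for each fixed $\rho\ge3$. For $s=0$ we obtain $\Delta\ll a_1$.

It would be interesting to know the best constant in the linear bound. The semigroup $\{0,m,m+1\}\cup[2m,\infty)$ has $\Delta=m-3$, so this constant is at most $1$.

\begin{question}
What is the lower limit of $\Delta/a_1$ as $a_1\to\infty$, among the semigroups with $2<d<a_1$?
\end{question}

The question is tied to additive bases. If $E\subseteq[0,m-1)$ and $E+E$ contains $0,1,\ldots,m-1$, then $m+E$ generates a semigroup with $\Delta=|E|^2+|E|-2m$. So Theorem \ref{Main}(a) contains Rohrbach's result \cite{Rohrbach} that the trivial bound $|E|^2\ge(2-o(1))m$ can be improved by a constant factor.

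Finally, the logarithm in Theorem \ref{Main}(b) comes from the crude estimate $|\supp x|\le\log_2m$, and we know of no example that requires it.

\begin{question}
Is there $\gamma>0$ such that $\Delta\ge\gamma\sqrt{a_1F}$ for all but finitely many semigroups with $2<d<a_1$?
\end{question}

\end{document}
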